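# General Two-Body Spin Models with $p$-Orbital Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinless bosons in the $p$ band of an optical lattice are known to realize a family of spin-1/2 $XYZ$ models. We show that, within the tight-binding description, they can realize every two-body spin Hamiltonian allowed by time reversal, using only static potentials and contact interactions. In one fixed lattice with five empty wells per bond, the depths of these wells control all five allowed spin-1/2 couplings, independently on each bond. The construction extends to any spin. For fully anisotropic $XYZ$ models, a staggered offset and the tunneling ratio are already enough. We prove that the spin model describes the dynamics of local observables with an error independent of system size, without any cutoff on the boson number.

*Introduction.*– A Mott insulator with one atom per site is a magnet whenever each atom can occupy several states. For hyperfine states, ordinary superexchange gives $XXZ$ models [2]. Pinheiro, Bruun, Martikainen and Larson [1] found that orbital states allow more. Collisions convert pairs of $p_x$ bosons into pairs of $p_y$ bosons, and the spin model is then of $XYZ$ type. Harmonic wells give a one-parameter family of coupling ratios, which Ref. [1] enlarges by external driving. Later work treated three-dimensional $p$ bands and $d$ bands [3], as well as triangular and bipartite $s$–$p$ lattices [4]. In each case the lattice selects a small family of models, and the mapping rests on formal perturbation theory.

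Wider classes of models have needed further resources. The Kitaev model can be engineered with Raman couplings [2], microwave dressing or complex tunneling [5]. Arbitrary two-body Hamiltonians can be produced by pulse sequences or periodic driving [6]. Static universal simulators exist [7], but their perturbative gadgets use extra particles and parameter ratios that grow with system size.

In this paper we solve the inverse problem for orbital bosons: given a real two-body spin Hamiltonian, find a static lattice that realizes it. We use one atom per spin, and no parameter depends on the system size. The mechanism is superexchange through an intermediate site, familiar from oxides [8]. Tuning that site close to a resonance for a *pair* of atoms shifts the energy of one selected two-spin state, and such shifts can be combined to give any coupling. We also prove an error bound for the mapping. Bounds of this form were known for bounded spin systems [9]. Ours holds for untruncated bosons, and so also covers the model of Ref. [1].

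*$p$-orbital Bose system.*– We take a finite part of a periodic $D$-dimensional lattice. Each site is a *spin well* with $d\ge2$ degenerate real orbitals and a column of annihilation operators $a_i$. Reference [1] has $d=2$, and the full $p$ shell has $d=3$. The contact interaction $\hat W_i$ is specified by a real positive definite matrix $W_i$ on symmetric two-atom states. In Ref. [1], on the states $xx,yy,xy$,

$$W=\begin{pmatrix}U_{xx}&U_{xy}\\U_{xy}&U_{yy}\end{pmatrix}\oplus 2U_{xy}.\tag{1}$$

A bond $\langle ij\rangle$ may also carry *auxiliary wells* $l$. Each has one $s$ orbital or a round $p$ doublet, so it has $k_l=1$ or $2$ operators $b_l$. Its level is $\epsilon_l$ and its repulsive interaction is $W_l$. Real $k_l\times d$ matrices $A_l,B_l$ describe tunneling from the two ends of the bond. With $c_l=A_la_i+B_la_j$, $\hbar=1$ and a small parameter $\eta$,

$$
\begin{aligned}
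H&=H_0+\eta V_1+\eta^2V_2+\eta^4\sum_i a_i^\dagger h_ia_i,\\
H_0&=\sum_i\big[E_i(\hat n_i-1)+\hat W_i\big]+\sum_l\big[\epsilon_l\hat n_l+\hat W_l\big],\\
V_1&=-\sum_l(b_l^\dagger c_l+{\rm h.c.}),\\
V_2&=-\sum_{\langle ij\rangle}(a_i^\dagger t_{ij}a_j+{\rm h.c.})+\sum_ia_i^\dagger F_ia_i .
\end{aligned}\tag{2}
$$

All matrices are real. The matrix $F_i$ is the sum of $A_l^TA_l/\epsilon_l$ over the wells attached to $i$, with $B_l$ replacing $A_l$ when $i$ is the second end of the bond. It cancels the second-order level shifts. Both $F_i$ and $h_i$ represent small changes in the depth and shape of well $i$. We use offsets $E_i\ne0$ only when there are no auxiliary wells.

There are as many atoms as spin wells. Let $P$ project onto unit filling, meaning one atom in each spin well and none elsewhere. We call $H_0$ *nonresonant up to size $\nu$* if there is an $E_*>0$ such that $|E|\ge E_*$ for every eigenstate that departs from unit filling on at least one and at most $\nu$ wells. For the undecorated lattice without offsets this holds automatically.

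*Effective spin Hamiltonian.*– The leading Hamiltonian at unit filling is $\eta^4K$, where $K=\sum_ih_i+\sum_{\langle ij\rangle}K_{ij}$ and (Sec. I)

$$
\begin{aligned}
K_{ij}={}&-2(1\otimes T^T)G_{ij}(1\otimes T)-2(T\otimes1)G_{ji}(T^T\otimes1)\\
&-(T\otimes S^T+S\otimes T^T)\,\Pi\\
&+\sum_l\frac4{\epsilon_l^3}(A_l^T\otimes B_l^T)\frac{W_l}{2\epsilon_l+W_l}(A_l\otimes B_l).
\end{aligned}\tag{3}
$$

Here $\Pi$ exchanges the two spins, and

$$M_l=A_l^TB_l,\qquad T=t_{ij}+\sum_l\frac{M_l}{\epsilon_l},\qquad S=\sum_l\frac{M_l}{\epsilon_l^2},$$

with sums over the wells of the bond. The operator $G_{ij}$ equals $(W_i+E_i-E_j)^{-1}$ on symmetric states. Both $G_{ij}$ and $W_l$ are extended by zero to antisymmetric states.

Without offsets or auxiliary wells, only the first line remains, and it reproduces the exchange couplings of Ref. [1]. The last line comes from two atoms meeting in an auxiliary well.

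*$XYZ$ models in a superlattice.*– We first use the undecorated chain or square lattice with offsets $E_i=\pm\delta/2$ on the two sublattices. Offsets are an established way of modifying superexchange [10]. In the $p$ band they also change its anisotropy, because a round well has two distinct pair energies. These are $U=2U_{xy}$ for angular momentum $\pm2$, and $2U$ for angular momentum $0$.

A function $g$ of $W$ therefore acts as

$$g(W)={\rm const}+\tfrac14g(2U)(\sigma^x\sigma^x+\sigma^z\sigma^z)+\tfrac14[2g(U)-g(2U)]\,\sigma^y\sigma^y .$$

For $t_{ij}={\rm diag}(t_x,t_y)$, Eq. (3) then gives $\sum_\alpha J_\alpha\sigma_i^\alpha\sigma_j^\alpha$, plus fields that can be absorbed in $h_i$. With $g(w)=2w/(w^2-\delta^2)$,

$$J_z=-\frac{t_x^2+t_y^2}{4}\,g(2U),\qquad \frac{J_z}{J_x}=\frac{t_x^2+t_y^2}{2t_xt_y},\qquad \frac{J_y}{J_x}=\frac{3U^2}{U^2-\delta^2}.\tag{4}$$

On a bipartite lattice, on-site rotations can permute the couplings and reverse any two of their signs. A model is thus characterized by the three moduli and the sign of $J_xJ_yJ_z$. At $\delta=0$ this sign is negative and $J_y=3J_x$.

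Now take any target with moduli $j_1\ge j_2>j_3>0$, and let $r=|t_y/t_x|$. By Eq. (4), the target is realized up to a positive scale by

| sign of $J_xJ_yJ_z$ | $\delta^2/U^2$ | $(r+1/r)/2$ |
|---|---|---|
| $+$ | $1+3j_3/j_2$ | $j_1/j_3$ |
| $-$ | $1+3j_2/j_3$ | $j_1/j_2$ |

Every $XYZ$ model with three distinct nonzero moduli is therefore reached without driving. The on-site interaction energies are integer multiples of $U$, so for each $\nu$ nonresonance excludes only finitely many rational values of $\delta/U$.

*Tuning of couplings.*– A static scalar potential gives a real Hamiltonian, so $K$ is real in the orbital basis. This is the constraint imposed by time reversal. Apart from on-site terms, the real couplings of two spins form a space of dimension

$$q=\Big[\tfrac{d(d+1)}2-1\Big]^2+\Big[\tfrac{d(d-1)}2\Big]^2 .$$

For $d=2$ there are five couplings: $xx,xz,zx,zz$ and $yy$. For $d=3$ there are 34. Our main result is that reality is the only constraint.

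**Result 1.** *Fix any lattice of spin wells with $E_i=0$, and any $\nu$. One can attach at most $q+1$ auxiliary wells to each bond, with fixed $A_l,B_l,W_l$, so that the following holds for some $J_0>0$ independent of system size.*

*(a) Consider any real Hamiltonian made of on-site terms and bond couplings of norm at most $J_0$, chosen separately on each bond. It equals $K$ exactly, for suitable $h_i$ and suitable values of $q$ depths $\epsilon_l$ per bond.*

*(b) For all these choices, $H_0$ is nonresonant up to size $\nu$ with a common $E_*$.*

*(c) For the $p_x,p_y$ lattice of Ref. [1], or for round $p$ wells on any planar lattice, five $s$ wells per bond suffice, provided the longitudinal tunneling is negative and the transverse tunneling is positive, as usual.*

The proof is in Sec. II. The bound $J_0$ only sets the unit of time, so it excludes no model. Both the class of Hamiltonians and the number of tuned depths are optimal: the class contains every bond coupling that time reversal permits, and fewer than $q$ smooth parameters cannot cover an open set of couplings.

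For $d=2$ the class includes the Kitaev honeycomb model [11] and Heisenberg models on frustrated lattices. It also includes the square-lattice Heisenberg model with arbitrary bond strengths, which is a universal simulator [7]. For $d=3$ it includes the AKLT chain [11] and the SU(3) Heisenberg model of either sign.

*Preparation and measurements.*– A spin state $\psi=P\psi$ is prepared with tunneling switched off, for example by the single-site methods of Ref. [1]. At time $\tau$ we replace $\eta$ in Eq. (2) by $\eta f(\eta^2\tau)$. Here $f$ is smooth, with $f(s)=0$ for $s\le0$ and $f(s)=1$ for $s\ge1$. The ramp is short on the exchange time scale $\eta^{-4}$, and afterwards $H$ is static.

**Result 2.** *For every lattice geometry and every $m\ge5$ there is a $\nu$ with the following property. Suppose $H_0$ is nonresonant up to size $\nu$. Let $O$ be a bounded local observable that conserves the occupation of each well. Then for all $\tau\ge0$, with $\theta=\eta^4\tau$,*

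$$\Big|\langle O\rangle_\tau-\langle\psi|e^{iK\theta}Oe^{-iK\theta}|\psi\rangle\Big|\le C\eta^2(1+\theta)^{D+1}.\tag{5}$$

*Moreover, for $\tau\le\eta^{-m}$, any given well departs from unit filling with probability at most $C\eta^2$. The constant $C$ is independent of $\psi$, $\eta$ and the system size.*

The proof is in Sec. III. Together, Results 1 and 2 show that one lattice reproduces the local dynamics of every real two-body model on its bonds, to any accuracy.

*Experimental realization.*– The superlattice scheme works at the same order in tunneling as Ref. [1] and is the closest to existing experiments. Ratios $r$ near one require shaped barriers, since a deep sinusoidal lattice has small $r$.

The programmable lattice is more demanding. Each auxiliary well must couple only to the two ends of its bond, and the on-site matrices must be set to an accuracy better than $\eta^4$. Like Ref. [1], we work in the tight-binding model. We treat its matrix elements as design parameters and do not construct a continuum potential for them. Our constants $J_0$ and $C$ are not optimized, so the results are asymptotic and do not estimate laboratory parameters.

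Excited bands can also decay by collisions. The proof of the leakage bound is unchanged if each well has finitely many further orbitals, including lower ones, provided nonresonance still holds with them. The lifetime can then be made to exceed any prescribed power of the exchange time as $\eta\to0$. This requires anharmonic, nonseparable wells, since otherwise $p_x+p_y\to s+d_{xy}$ is resonant.

*Conclusions.*– Orbital bosons with contact interactions realize all real two-body spin Hamiltonians, with one atom per spin and one static control per coupling. The mapping has a controlled error at any system size. It remains open to design explicit optical potentials for the construction and to extend it to multi-spin interactions.

---

# SUPPLEMENTARY MATERIAL

## I. Derivation of the effective spin model

**Decoupling.** We use a local Schrieffer–Wolff transformation [9,12], arranged as a circuit so that all operators have finite range. Put $s=\eta^2\tau$. A *local term* acts on a ball of bounded radius and conserves the atom number there. In each number sector of that ball, the term and its $s$-derivatives are bounded uniformly in position, $s$ and system size.

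**Lemma.** *For every $n$ there is a $\nu$ such that nonresonance up to size $\nu$ implies the following. There is a circuit $\mathcal U(s)$ of bounded depth, made of local number-conserving gates and equal to $1$ at $s=0$ and at $\eta=0$, such that*

$$\mathcal U^\dagger H\mathcal U-i\eta^2\mathcal U^\dagger\partial_s\mathcal U=H_0+\sum_{k=1}^{n-1}\eta^kZ_k+\eta^n\sum_\mu Y_\mu .\tag{S1}$$

*Each $Z_k$ is a sum of local terms and commutes with $P$. The $Y_\mu$ are Hermitian local terms, labeled by the wells $\mu$.*

*Proof.* Suppose the orders below $k$ already commute with $P$. Write the coefficient of $\eta^k$ as a sum of Hermitian local terms $Z_X$, one for each well, supported on balls $X$. Let $P_X$ project onto unit filling in $X$, let $Q_X=1-P_X$, and let $H_{0,X}$ be the part of $H_0$ in $X$. Define

$$\Gamma_X=-H_{0,X}^{-1}Q_XZ_XP_X-{\rm h.c.}$$

The inverse exists by nonresonance, because $Z_X$ conserves the atom number in $X$. Since $H_{0,X}P_X=0$,

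$$Z_X+[H_0,\Gamma_X]=P_XZ_XP_X+Q_XZ_XQ_X,$$

which commutes with $P$.

Append the gates $e^{\eta^k\Gamma_X}$ to the circuit, in a bounded number of layers of disjoint gates. This replaces each $Z_X$ by the expression above and leaves lower orders unchanged. The new derivative term is of order $\eta^{k+2}$. The gates are trivial at $s=0$, where $f$ and all its derivatives vanish.

Conjugation by a circuit of bounded depth preserves finite range. In each local number sector, the transformed terms are finite matrices analytic in $\eta$. Taylor's theorem therefore gives the remainder in Eq. (S1). Finally, take $\nu$ at least as large as every support used. ∎

Let $K_k=PZ_kP$. Conjugation by $(-1)^{\sum_l\hat n_l}$ is equivalent to $\eta\to-\eta$ at fixed $s$, and the construction respects this symmetry. Hence $K_k=0$ for odd $k$.

**Leading order.** For $s\ge1$, the map $\Omega=\mathcal UP$ satisfies $H\Omega=\Omega\sum_k\eta^kK_k+O(\eta^n)$ as a power series. Replacing $\Omega$ by $\Omega(P\Omega)^{-1}$ conjugates the effective Hamiltonian by $1+O(\eta)$. This leaves $K_2$ unchanged, and also $K_4$ if $K_2=0$. We may therefore take $\Omega=P+\sum_k\eta^k\Omega_k$ with $P\Omega_k=0$.

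Let $R$ be the inverse of $H_0$ on the intermediate states, extended by zero at unit filling. At first order,

$$\Omega_1=-RV_1P=\sum_l\epsilon_l^{-1}b_l^\dagger c_lP .$$

Label the individual auxiliary orbitals by $\alpha,\beta$, and define

$$\Xi=V_2P+V_1\Omega_1=\hat TP-\tfrac12\sum_{\alpha\beta}(\epsilon_\alpha^{-1}+\epsilon_\beta^{-1})\,b_\alpha^\dagger b_\beta^\dagger c_\alpha c_\beta P .\tag{S2}$$

By the choice of $F_i$,

$$\hat T=V_2-\sum_\alpha\epsilon_\alpha^{-1}c_\alpha^\dagger c_\alpha=-\sum_{\langle ij\rangle}(a_i^\dagger Ta_j+{\rm h.c.})$$

has no on-site part. Thus $K_2=P\Xi=0$. The same holds during the ramp: derivative terms start at order $\eta^3$, so $K_2$ is proportional to $f^2$.

The next orders give $\Omega_2=-R\Xi$, $\Omega_3=-R(V_1\Omega_2+V_2\Omega_1)$ and

$$K_4=\sum_ih_i-\Xi^\dagger R\,\Xi+\Omega_1^\dagger V_2\Omega_1 .$$

The two parts of Eq. (S2) have different auxiliary occupations and contribute separately.

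1. A hop from $j$ to $i$ creates the pair state $-\sqrt2P_{\rm sym}(1\otimes T)$ in well $i$, with energy $W_i+E_i-E_j$. Here $P_{\rm sym}=(1+\Pi)/2$. This process and its mirror image give the first line of Eq. (3).

2. Set $W_l=0$ for the moment. The second part of Eq. (S2) then contributes $-\sum_{\alpha\beta}\epsilon_\alpha^{-1}\epsilon_\beta^{-2}Pc_\beta^\dagger c_\alpha^\dagger c_\alpha c_\beta P$. Adding $\Omega_1^\dagger V_2\Omega_1$ gives $\sum_\beta\epsilon_\beta^{-2}Pc_\beta^\dagger\hat Tc_\beta P$. To end at unit filling, $c_\beta$ must empty one end of its bond, $\hat T$ must refill it from the other end, and $c_\beta^\dagger$ must refill that end. The result is the second line of Eq. (3).

3. The interaction $W_l$ affects only the component with both atoms in well $l$, which is $-(2\sqrt2/\epsilon_l)P_{\rm sym}(A_l\otimes B_l)$. It changes the inverse energy from $(2\epsilon_l)^{-1}$ to $(2\epsilon_l+W_l)^{-1}$. The difference is the last line of Eq. (3).

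Hence $K_4=K$ for $s\ge1$.

## II. External parameter control

We prove Result 1, treating each of the finitely many bond types separately. Write $[X]$ for the component of a two-spin operator $X$ in the $q$-dimensional space of couplings. The rest of $X$ consists of real on-site terms, which we absorb in the $h_i$.

**Choice of the wells.** To a $d\times d$ matrix $M$ associate the vector $|M\rangle=\sum M_{ab}|ab\rangle$. For real $2\times d$ matrices $A,B$, define

$$\Lambda(A,B)=\big[\,|A^TB\rangle\langle A^TB|\,\big].$$

These operators span the coupling space. Indeed, for real product vectors $v$ and $w$, each of $v$, $w$ and $v+w$ has the form $|A^TB\rangle$, and

$$|v\rangle\langle w|+|w\rangle\langle v|=|v+w\rangle\langle v+w|-|v\rangle\langle v|-|w\rangle\langle w| .$$

Let $J_*$ be the coupling of the undecorated bond, and suppose first that $J_*\ne0$. Choose $q$ pairs $(A_l^0,B_l^0)$ and set $\Lambda_l=\Lambda(A_l^0,B_l^0)$. Consider the determinant of $(\Lambda_1,\dots,\Lambda_q)$, and the $q$ determinants in which one $\Lambda_l$ is replaced by $J_*$. Each is a polynomial in the matrix entries, and by the spanning property none vanishes identically.

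For a generic choice they are therefore all nonzero. The $\Lambda_l$ then form a basis, and Cramer's rule gives

$$J_*+\sum_l\gamma_l^0\Lambda_l=0,\qquad\gamma_l^0\ne0\ \text{ for every }l.\tag{S3}$$

**Pair resonance.** In either kind of auxiliary well, $k_l^{-1/2}\sum_\alpha|\alpha\alpha\rangle$ is a nondegenerate eigenstate of $W_l$, with energy $u_l>0$. Put $A_l=\sqrt{\rho_l}A_l^0$, $B_l=\sqrt{\rho_l}B_l^0$ and $\zeta_l=2\epsilon_l+u_l$. Separating the pole in the last line of Eq. (3) gives, for small $\zeta_l$ and $\rho_l$,

$$[K_{ij}]=J_*+\sum_l\gamma_l\Lambda_l+O(\max_l\rho_l),\qquad\gamma_l=\frac{4u_l\rho_l^2}{k_l\epsilon_l^3\zeta_l}.\tag{S4}$$

The remainder is smooth in $\rho$ and $\epsilon$ near $\zeta=0$, and it vanishes at $\rho=0$.

Choose the sign of each $\zeta_l$ so that $\gamma_l$ has the sign of $\gamma_l^0$, and use $\gamma_l$ as a variable in place of $\rho_l$. Near $\gamma^0$, both $\rho_l$ and $\partial\rho_l/\partial\gamma_l$ are $O(|\zeta_l|^{1/2})$. As $\zeta\to0$, the map $\gamma\mapsto[K_{ij}]$ thus converges in $C^1$ to an invertible affine map that vanishes at $\gamma^0$. For every sufficiently small $\zeta$ with these signs, it therefore has a zero near $\gamma^0$, and this zero tends to $\gamma^0$.

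Freeze the $\rho_l$ at this zero. At fixed $\rho$, Eq. (S4) gives

$$\zeta_l\,\frac{\partial[K_{ij}]}{\partial\zeta_l}=-\gamma_l\Lambda_l+o(1),$$

so the Jacobian with respect to the depths is invertible. By the inverse function theorem, any window around these depths is mapped onto a set that contains a ball around zero coupling. This proves (a).

If $J_*=0$, first attach one more resonant well with $\Lambda\ne0$ and $\gamma=1$. Include its contribution in $J_*$, and do not tune its depth afterwards.

**Nonresonance.** The construction works for an open set of central depths. Choose these depths, for all bond types together, to be rationally independent modulo the rational span of the on-site interaction energies.

A state with an occupied auxiliary well then has nonzero energy. Any other state that departs from unit filling has a multiply occupied spin well, so its energy is positive. Only finitely many energies arise from at most $\nu$ wells. They stay bounded away from zero when all depths vary independently within small enough windows. This proves (b).

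**Five $s$ wells.** Let the bond point along $x$, with $t_{ij}={\rm diag}(t_x,t_y)$ and $t_x<0<t_y$. Put an $s$ well at the midpoint. It couples only to the $p_x$ orbitals, with opposite signs, so $M={\rm diag}(-\rho_0,0)$. With $\xi=1/\epsilon_0$,

$$T={\rm diag}(t_x-\rho_0\xi,\,t_y),\qquad S={\rm diag}(-\rho_0\xi^2,\,0).$$

The coefficient of $\sigma^y\sigma^y$ is $\tfrac12\big(\langle xy|K_{ij}|yx\rangle-\langle xx|K_{ij}|yy\rangle\big)$. Equations (1) and (3) give

$$J_y=-t_y\big[\lambda t_x-\rho_0\xi(\lambda+\xi/2)\big],\qquad \lambda=\frac1{2U_{xy}}+\frac{2U_{xy}}{U_{xx}U_{yy}-U_{xy}^2}>0 .$$

Take $\xi\in(-\lambda,0)$ with $2\epsilon_0+u_0\ne0$. Then $J_y$ vanishes at $\rho_0=\lambda t_x/[\xi(\lambda+\xi/2)]>0$. At that point both $\partial J_y/\partial\rho_0$ and $\partial J_y/\partial\xi=t_y\rho_0(\lambda+\xi)$ are nonzero.

The remaining coupling $J_*$ lies in the four-dimensional span of $\sigma^{x,z}\otimes\sigma^{x,z}$. It is not zero, because $T_{xx}=t_x\xi/(2\lambda+\xi)$ and

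$$\langle xx|K_{ij}|yy\rangle=\frac{4\,T_{xx}\,t_y\,U_{xy}}{U_{xx}U_{yy}-U_{xy}^2}\ne0 .$$

Now add four resonant $s$ wells. Suppose one of them is seen from the two ends of the bond at angles $\varphi$ and $\varphi'$. It has $A^0=(\cos\varphi,\sin\varphi)$ and $B^0=(\cos\varphi',\sin\varphi')$, so

$$\Lambda=\tfrac14(\cos2\varphi\,\sigma^z+\sin2\varphi\,\sigma^x)\otimes(\cos2\varphi'\,\sigma^z+\sin2\varphi'\,\sigma^x).$$

These operators span the four-dimensional space, so Eq. (S3) holds for generic positions of the four wells.

In the limit $\zeta\to0$, these wells do not affect $J_y$. The limiting Jacobian with respect to $(\rho_0,\gamma)$ is therefore block triangular and invertible. The same is true of the Jacobian with respect to the five depths, after rescaling four columns by $\zeta_l$. The arguments for (a) and (b) now apply unchanged, which proves (c). ∎

## III. Corrections to the effective model

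We prove Result 2. The difficulty is that tunneling is an unbounded operator. Following the strategy of Ref. [13], we bound moments of the occupations and then truncate. A crude polynomial light cone suffices, because the order $n$ in Eq. (S1) is arbitrary.

All times below lie in $[0,L]$ with $L\ge1$, and $\mathsf U$ denotes the propagator of $H$ between two such times. Call a vector *tame* if no well contains more than a fixed number of atoms, independent of system size. Constants may depend on this number.

**Occupation moments.** Fix a well $\mu_0$. Put

$$w_\mu=e^{-{\rm dist}(\mu,\mu_0)/L},\qquad \mathcal N=1+\sum_\mu w_\mu\hat n_\mu .$$

On-site terms commute with $\mathcal N$. A hop between neighbors $\mu,\mu'$ changes $\mathcal N$ by at most $\min\{1,\,2\min(w_\mu,w_{\mu'})/L\}$, and hence by at most a factor of two. By the Cauchy–Schwarz inequality, the commutator of this hop with $\mathcal N^{2p}$ has expectation at most

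$$\frac{C_p}{L}\big\langle(w_\mu\hat n_\mu+w_{\mu'}\hat n_{\mu'})\,\mathcal N^{2p-1}\big\rangle$$

in modulus. Summing over neighbors gives $|\partial_\tau\langle\mathcal N^{2p}\rangle|\le(C_p/L)\langle\mathcal N^{2p}\rangle$. On tame vectors $\mathcal N\le CL^D$, so Grönwall's inequality yields

$$\|\hat n_{\mu_0}^p\mathsf U\chi\|\le C_pL^{Dp}\|\chi\|\qquad\text{for tame }\chi.\tag{S5}$$

**Light cone.** Take a ball of radius $\ell\ge L^{4D}$ around the support of $O$. Multiply each hopping term that touches the ball by the projector onto $\hat n_\mu+\hat n_{\mu'}\le\sqrt\ell$, with which it commutes. Call the resulting propagator $\bar{\mathsf U}$.

Applied to a vector $\phi$, the discarded part of such a term has norm at most $C\ell^{-p/2}\|(\hat n_\mu+\hat n_{\mu'})^{p+1}\phi\|$. Duhamel's formula and Eq. (S5) give

$$\|(\mathsf U-\bar{\mathsf U})\chi\|\le C_pL\,\ell^{D-p/2}L^{D(p+1)}\|\chi\|\le C_p\,\ell^{D+1/2-p/4}\|\chi\| .$$

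The truncated hopping terms have norm at most $C\sqrt\ell$. We now use the Lieb–Robinson bound [14] in the interaction picture of the on-site terms. For finite-range couplings of norm at most $J$, it bounds commutators across a distance $\ell$ and a time $L$ by $Ce^{CJL-\ell/C}$ times the operator norms.

Let $O_\ell$ be $O$ evolved with only the truncated terms inside the ball. Duhamel's formula, applied to the terms crossing the boundary, gives

$$\|\bar{\mathsf U}^\dagger O\bar{\mathsf U}-O_\ell\|\le CL\,\ell^{D+1/2}e^{CL\sqrt\ell-\ell/C}.$$

Since $L\sqrt\ell\le\ell^{3/4}$ and $p$ was arbitrary, we conclude that for every $p$ and all tame $\chi,\chi'$,

$$|\langle\chi'|\mathsf U^\dagger O\mathsf U-O_\ell|\chi\rangle|\le C_p\,\ell^{-p}\|\chi\|\,\|\chi'\|.\tag{S6}$$

**Comparison of the dynamics.** Let $\phi(\tau)$ evolve from $\psi$ under the spin Hamiltonian $K'=\sum_{k<n}\eta^kK_k$. Put $\chi=\mathcal U\phi$, so that $\chi(0)=\psi$. By Eq. (S1),

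$$i\partial_\tau\chi=\Big(H-\eta^n\sum_\mu\tilde Y_\mu\Big)\chi,\qquad\tilde Y_\mu=\mathcal UY_\mu\mathcal U^\dagger .$$

The vector $\phi$ is at unit filling, and $\mathcal U$ consists of a bounded number of layers of local number-conserving gates. Hence $\chi$ and $\tilde Y_\mu\chi$ are tame at all times and have bounded norm.

If $\tilde Y_\mu$ is supported outside the ball of radius $\ell$, it commutes with $O_\ell$. Equation (S6) then bounds $|\langle\chi|[\tilde Y_\mu,\mathsf U^\dagger O\mathsf U]|\chi\rangle|$ by $C_p\ell^{-p}$, which is summable over $\mu$. Each of the $O(L^{4D^2})$ nearer terms is bounded by a constant.

Differentiating $\langle\chi(\tau')|\mathsf U(\tau,\tau')^\dagger O\,\mathsf U(\tau,\tau')|\chi(\tau')\rangle$ and integrating over $0\le\tau'\le\tau$ now gives

$$|\langle O\rangle_\tau-\langle\chi|O|\chi\rangle|\le C\eta^nL^{4D^2+1}.$$

With $L=\eta^{-m}$ and $n=2+m(4D^2+1)$, the right-hand side is $C\eta^2$.

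The operator $\mathcal U^\dagger O\mathcal U$ is local. Its first-order term in $\eta$ changes the parity of the auxiliary occupation, so that term has zero expectation in $\phi$. Therefore

$$\langle O\rangle_\tau=\langle\phi(\tau)|O|\phi(\tau)\rangle+O(\eta^2)\qquad\text{for }\tau\le\eta^{-m}.$$

Taking for $O$ the projector onto the wrong occupations of one well proves the leakage bound.

Finally, $K'-\eta^4K$ is a finite-range spin Hamiltonian. By Sec. I, its terms are $O(\eta^4)$ during the ramp, which lasts a time $\eta^{-2}$, and $O(\eta^6)$ afterwards. By the Lieb–Robinson bound for $K$, the norms of the commutators of the evolved $O$ with local terms of unit norm sum to at most $C(1+\theta)^D$. Duhamel's formula then bounds the difference between the two spin evolutions by

$$C(\eta^2+\eta^2\theta)(1+\theta)^D .$$

This proves Eq. (5) for $\tau\le\eta^{-5}$. At later times $\eta^2(1+\theta)^{D+1}\ge1$, and the bound is trivial. ∎
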